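\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\nec}[1]{[{#1}]}
\newcommand{\pos}[1]{\langle{#1}\rangle}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\res}{\mathsf{reset}}
\newcommand{\mv}{\mathsf{move}}
\newcommand{\TermFrame}{\mathfrak{F}_{\Sigma}}
\newcommand{\contest}[2]{({#1}\mid{#2})}

\begin{document}

\title{Admissibility and Unification are Undecidable for Propositional Dynamic
Logic and the Modal $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We show that admissibility of inference rules and unification are undecidable
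  for PDL and for the modal $\mu$-calculus.
  Our reduction produces a basic modal formula that either has a basic modal
  unifier or has no unifier even in the $\mu$-calculus.
  It therefore applies to every logic whose expressive power lies between the
  two.
  We also show that admissibility is undecidable for CTL and CTL$^{*}$, and that
  none of these logics has a recursively enumerable basis of admissible rules.
\end{abstract}

\section{Introduction}

Propositional Dynamic Logic (PDL) \cite{FL79} adds iteration to modal logic.
It belongs to a family that includes the temporal logics CTL and CTL$^{*}$,
logics of common knowledge and of games, and Kozen's modal $\mu$-calculus
\cite{Kozen83}.
The \emph{theorems} of PDL and of the $\mu$-calculus are well understood: they
are decidable \cite{FL79,EJ99} and have complete axiomatisations
\cite{HKT00,Wal00}.
Docherty and Rowe \cite{DR19} capture those of PDL by a non-wellfounded labelled
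sequent calculus and by its cyclic restriction, which they propose as the
starting point of a modular proof theory for the whole family.

Much less is known about the \emph{rules} of these logics.
A rule is \emph{admissible} if it can be added to a complete calculus without
producing new theorems; that is, if every substitution that makes its premises
valid also makes its conclusion valid.
A special case is \emph{unification}, which asks whether a formula has any valid
substitution instance.
One would like a proof theory to tell us which rules are admissible.
For intuitionistic logic and the standard transitive modal logics it does:
admissibility is decidable \cite{Ryb97}, and has analytic calculi of its own
\cite{IM09}.
Admissibility is also decidable for linear temporal logic \cite{Ryb08}.

In this paper we show that no such account is possible for PDL-type logics.
From a two-counter machine we compute a formula $\theta$ of basic modal logic,
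with a single modality, such that
\begin{itemize}
  \item if the machine halts, then $\theta$ has a basic modal unifier; and
  \item if it does not, then $\theta$ has no unifier in the modal
  $\mu$-calculus.
\end{itemize}
Unification and admissibility are therefore undecidable for PDL, for the
$\mu$-calculus, and for every logic between basic modal logic and the
$\mu$-calculus.
The result extends to PDL with intersection, and a variant shows that
admissibility is undecidable for CTL and CTL$^{*}$.
In each case the admissible rules are not recursively enumerable.
So no calculus with finite, checkable proofs, cyclic or otherwise, derives
exactly these rules.

The difficulty lies in the fixed points available to a unifier.
A basic modal formula sees only a bounded part of a model, and a reduction can
hope to relate this bound to the length of a computation.
A $\mu$-formula can evaluate a recursion of any depth.
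What it cannot do is \emph{compare} the depths of two recursions, unless these
are bounded.
Nor can the formula $\theta$ check such a comparison directly.
We force the comparison by self-reference instead.
A piece of information may be passed on only if it wins certain contests, and we
build a model in which its opponents are its own later copies.
It must then beat all of them, and a $\mu$-formula can arrange this only if it is
copied boundedly often.

We first show that a boundedness problem for systems of disjunctive clauses over
the natural numbers is undecidable.
We then encode clause systems as modal formulas, and finally reduce the number of
modalities to one.
The main text gives the constructions and the ideas behind them.
Full proofs are in the appendix.

\paragraph*{Related Work.}

The positive results for transitive logics are due to Rybakov \cite{Ryb97} and
Ghilardi \cite{Ghi00}; Baader and Ghilardi \cite{BG11} give a survey.
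Wolter and Zakharyaschev \cite{WZ08} proved that unification and admissibility
are undecidable for K with the universal modality, and deduced the same for PDL
\emph{with converse}.
Their unifiers use the universal modality, which PDL and the $\mu$-calculus
cannot express.
For K itself the problem was long open (see \cite{Jer15}), and Pawlowski
\cite{Paw26} has recently shown it to be undecidable.
This is the closest earlier result.
It does not transfer directly to richer languages, in which more formulas have
unifiers (Example~\ref{eg:language}).
Our proof does not use it, and yields it as a special case.
We know of no earlier undecidability result for unification or admissibility in
PDL without converse, CTL, CTL$^{*}$ or the $\mu$-calculus.

Several ingredients come from elsewhere.
Undecidability of boundedness for counters with resets is due to Dufourd, Finkel
and Schnoebelen \cite{DFS98}.
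Our Lemma~\ref{lem:reset} adapts the budget construction used for this and for
lossy counter machines \cite{Mayr03}.
The contests are a form of stage comparison for inductive definitions
\cite{Mos74}.
The idea of confronting a finite-state definition with copies that it cannot tell
apart was suggested by Carayol and L\"{o}ding's proof \cite{CL07} of the
Gurevich--Shelah theorem \cite{GS83}, that no choice function on the binary tree
is definable in monadic second-order logic.

\section{PDL and the $\mu$-Calculus: Formulas and Rules}

We fix countably many atomic propositions and atomic programs.
A \emph{frame} is a set of states with a binary relation for each atomic program.
A \emph{model} adds a \emph{valuation}, which gives a set of states for each
proposition.
\emph{Basic} formulas are built from the propositions and $\bot$ using the
Boolean connectives and the modalities $\nec{b}$ and $\pos{b}$, for atomic
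programs $b$.
PDL also allows programs built by composition, choice, test and iteration
\cite{HKT00}.
The $\mu$-calculus extends basic formulas by least and greatest fixed points
\cite{Kozen83}.
We keep fixed point variables separate from propositions, and a
\emph{$\mu$-formula} has no free ones.
The semantics is standard, and a formula is \emph{valid} if it holds at every
state of every model.
We single out one atomic program $a$, and write $\Box$ and $\Diamond$ for
$\nec{a}$ and $\pos{a}$.

\begin{definition}[Unifiers and Admissible Rules]
  A \emph{substitution} in a logic $L$ is a map $\sigma$ from propositions to
  formulas of $L$.
  It is a \emph{unifier} of $\varphi$ if $\varphi\sigma$ is valid.
  A rule $\varphi_1, \ldots, \varphi_n / \psi$ is \emph{admissible} in $L$ if
  every substitution in $L$ that unifies all the $\varphi_i$ also unifies $\psi$.
\end{definition}

As in \cite{WZ08}, atomic programs are not substituted.
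Notice that $\varphi$ has a unifier exactly when $\varphi / \bot$ is not
admissible.

\begin{example}
\label{eg:language}
  The formula $p \leftrightarrow (\pos{b}\top \vee \pos{a}p)$ has the unifier
  $p \mapsto \pos{a^{*}}\pos{b}\top$ in PDL.
  It has no basic unifier, since this would have to detect a $b$-edge at the end
  of an arbitrarily long $a$-chain.
  Similarly, L\"{o}b's rule $\Box p \rightarrow p \,/\, p$ is admissible in basic
  modal logic (see \cite{Jer15}), but $p \mapsto \pos{a^{*}}\Box\bot$ refutes it
  in PDL.
\end{example}

Apart from invariance under bisimulation, we need only one fact about the
$\mu$-calculus.

\begin{restatable}[Expansion]{lemma}{Expansion}
\label{lem:expansion}
  Every $\mu$-formula is equivalent to a Boolean combination of propositions and
  $\mu$-formulas of the form $\pos{b}\psi$.
\end{restatable}

\section{Clause Systems}

The problem that we encode concerns tuples of numbers, which we think of as the
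ages of tokens.
A clause takes some tuples and offers a choice of new tuples made from their
tokens.
Tokens grow older when they are passed on.
The question is whether the choices can be made so that ages stay bounded.

\begin{definition}[Clause System]
  Assume a supply of predicate symbols, each of positive arity.
  A \emph{clause} is an expression
  \[
    P_1(\bar{x}_1) \wedge \cdots \wedge P_m(\bar{x}_m)
      \;\Rightarrow\;
    Q_1(\bar{\xi}_1) \vee \cdots \vee Q_n(\bar{\xi}_n)
    \qquad (m \geq 0,\ n \geq 1)
  \]
  with \emph{premises} on the left and \emph{conclusions} on the right, in which:
  \begin{enumerate}
    \item no variable occurs twice on the left;
    \item exactly one variable of each premise is \emph{marked};
    \item the predicates $Q_1, \ldots, Q_n$ are distinct; and
    \item each \emph{entry} of each tuple $\bar{\xi}_j$ is either $0$ or a
    variable from the left.
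  \end{enumerate}
  A \emph{clause system} $\Sigma$ is a finite set of clauses.
\end{definition}

We read clauses in two ways.
In the first every token that is passed on grows older, and in the second only
the marked ones do.

\begin{definition}[Strict and Lax Solutions]
  Let $\nu$ assign natural numbers to the variables of a clause.
  The \emph{strict value} of a variable $x$ is $\nu(x) + 1$.
  Its \emph{lax value} is $\nu(x) + 1$ if $x$ is marked, and $\nu(x)$ otherwise.
  Both values of the entry $0$ are $0$.

  A \emph{strict} (resp.\ \emph{lax}) \emph{solution} of $\Sigma$ gives a
  \emph{finite}, downward closed set $X_P \subseteq \Nat^r$ for each predicate
  $P$ of arity $r$, such that the following holds for every clause and every
  $\nu$.
  If $\nu(\bar{x}_h) \in X_{P_h}$ for all $h$, then for some $j$ the tuple of
  strict (resp.\ lax) values of $\bar{\xi}_j$ lies in $X_{Q_j}$.
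\end{definition}

Here tuples are ordered componentwise.
By downward closure, every strict solution is a lax one.

\begin{example}
  The system consisting of ${} \Rightarrow P(0)$ and $P(x) \Rightarrow P(x)$, in
  which $x$ is necessarily marked, has no lax solution: $X_P$ would contain every
  number.
\end{example}

We use clause systems to simulate counters.
A \emph{reset machine} has finitely many control states, an initial state $q_0$,
four counters, and finitely many transitions.
Each transition is labelled $\inc_i$, $\dec_i$ or $\res_i$ for some counter $i$.
These add one, subtract one and set to zero, and $\dec_i$ is enabled only when
counter $i$ is positive.
A \emph{run} is a finite execution from $q_0$ with all counters zero.
The \emph{gap} of counter $i$ after a run is the number of steps since the last
$\res_i$, or the length of the run if there was none.
The value of a counter never exceeds its gap.

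Throughout, $M$ is a deterministic two-counter machine started with both counters
zero.
Whether $M$ halts is a $\Sigma^0_1$-complete problem \cite{Min67}.

\begin{restatable}{lemma}{ResetMachines}
\label{lem:reset}
  From $M$ one can compute a reset machine $R_M$ such that:
  (1) if $M$ halts, the gaps after runs of $R_M$ are bounded; and
  (2) otherwise, the counter values after runs of $R_M$ are unbounded.
\end{restatable}

\begin{figure}[t]
  \begin{align*}
    \text{(Start)} &&
      &\Rightarrow C_{q_0}(0,0,0,0) \\
    \text{(Load)} && C_q(\bar{x})
      &\Rightarrow B(x_i, 0)
      && \text{for all $q$, $i$} \\
    \text{(Grow)} && B(y, u)
      &\Rightarrow A(y, u) \\
    \text{(Reset)} && C_q(\bar{x})
      &\Rightarrow C_{q'}(\bar{x}[i := 0])
      && \text{for $q \xrightarrow{\res_i} q'$} \\
    \text{(Inc)} && C_q(\bar{x}) \wedge A(y, u)
      &\Rightarrow B(x_i, u) \vee C_{q'}(\bar{x}[i := y])
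      && \text{for $q \xrightarrow{\inc_i} q'$} \\
    \text{(Dec)} && C_q(\bar{x}) \wedge B(y, u)
      &\Rightarrow A(x_i, u) \vee C_{q'}(\bar{x}[i := y])
      && \text{for $q \xrightarrow{\dec_i} q'$}
  \end{align*}
  \caption{The clause system $\Sigma_M$. The marked variable of a premise is
  $x_i$ in $C_q(\bar{x})$, $u$ in $A(y,u)$, and $y$ in $B(y,u)$.}
  \label{fig:clauses}
\end{figure}

The clause system $\Sigma_M$ is shown in Fig.~\ref{fig:clauses}.
It has a 4-ary predicate $C_q$ for each control state of $R_M$, and two binary
predicates $A$ and $B$.
We write $\bar{x}[i := \xi]$ for $(x_1, \ldots, x_4)$ with $x_i$ replaced by
$\xi$.

In a solution, $X_A$ and $X_B$ are regions under two staircases.
Moving from $x$ up to the boundary of $X_B$, and then across to the boundary of
$X_A$, defines a partial function $f$ with $f(x) > x$.
The clauses (Inc) and (Dec) apply $f$ and undo it, so that $f^n(0)$ represents
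the counter value $n$.
Finiteness of the solution then bounds the counters.
Conversely, if the gaps are bounded we can take two parallel straight staircases,
far enough apart to absorb the ageing that occurs between resets.

\begin{restatable}{theorem}{ClauseTheorem}
\label{thm:clauses}
  If $M$ halts then $\Sigma_M$ has a strict solution.
  Otherwise it has no lax solution.
\end{restatable}

\section{A Modal Encoding of Clause Systems}

Fix a clause system $\Sigma$.
A \emph{slot} is a pair $\pi = (P, i)$ of a predicate of $\Sigma$ and one of its
argument positions.
For each slot we take two propositions, $p_\pi$ and $w_\pi$.
We use atomic programs $b_e$, $c_{h,e}$ and $d_\kappa$, where $e \in \{0, 1\}$,
$h$ ranges over indices of premises, and $\kappa$ ranges over $\Sigma$.
We abbreviate
\begin{gather*}
  \live(P) = \bigwedge_i p_{(P,i)}, \qquad
  \win^0_\pi = w_\pi, \qquad
  \win^1_\pi = \neg w_\pi, \\
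  \lambda_\kappa = \pos{d_\kappa}\top \wedge
    \bigwedge_{\kappa' \neq \kappa} \nec{d_{\kappa'}}\bot .
\end{gather*}

The intended reading is as follows.
A state satisfying $\lambda_\kappa$ is an application of the clause $\kappa$, and
$p_\pi$ says that it holds a live token in slot $\pi$.
Other states are \emph{contests}.
The two sides of a contest are reached by $b_0$ and $b_1$, and $w_\pi$ announces
the winner.
An application of a clause sees its premises only through contests: it reaches
premise $h$ by a $c_{h,e}$-step followed by a $b_e$-step.

\begin{definition}[Encoding]
  Let $P(x_1, \ldots, x_r)$ be premise $h$ of a clause $\kappa$, with $x_i$
  marked, and let $\pi = (P, i)$.
  We put $\ok_\kappa(0) = \top$ and
  \begin{align*}
    \ok_\kappa(x_i) &= \bigwedge_{e} \nec{c_{h,e}}
      \big(\win^e_\pi \wedge \pos{b_e}p_\pi\big), \\
    \ok_\kappa(x_j) &= \bigvee_{e} \pos{c_{h,e}}\pos{b_e}p_{(P,j)}
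      \qquad \text{for $j \neq i$}, \\
    \full_{\kappa,h} &= \ok_\kappa(x_i) \wedge \pos{c_{h,0}}\top \wedge
      \bigwedge_{e} \nec{c_{h,e}}\pos{b_e}\live(P).
  \end{align*}
  The basic formula $\Theta_\Sigma$ is the conjunction of
  \begin{gather}
    \pos{b_e}p_\pi \wedge \neg\pos{b_{1-e}}p_\pi \rightarrow \win^e_\pi
      \tag{\textsf{Win}} \label{ax:win} \\
    \lambda_\kappa \wedge p_{(Q,j)} \rightarrow \ok_\kappa(\xi_j)
      \tag{\textsf{Back}} \label{ax:back} \\
    \lambda_\kappa \wedge \bigwedge_h \full_{\kappa,h} \rightarrow
      \bigvee_{Q} \live(Q)
      \tag{\textsf{Forth}} \label{ax:forth}
  \end{gather}
  for all slots $\pi$, sides $e$, clauses $\kappa$, conclusions $Q(\bar{\xi})$ of
  $\kappa$, and positions $j$ of $Q$.
  Here $\xi_j$ is the $j$th entry of $\bar{\xi}$, and the disjunction in
  \eqref{ax:forth} ranges over the predicates of the conclusions of $\kappa$.
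\end{definition}

Thus a live side beats a dead one, and a marked token can be passed on only if it
wins all its contests.
Nothing in \eqref{ax:win} says who wins when both sides are live.

\subsection{From Strict Solutions to Unifiers}

Given a strict solution, we attach an age to each live token and let the younger
side win each contest.
A token is dropped as soon as the ages in its tuple are known to fall outside the
solution.
Whether a token has age $k$ then depends only on ages smaller than $k$ at nearby
states.
Since the solution is finite, this recursion closes after a fixed number of steps
in all models.
We call a formula \emph{closed} if it contains no propositions.

\begin{restatable}{lemma}{Unifiers}
\label{lem:unifier}
  If $\Sigma$ has a strict solution, then $\Theta_\Sigma$ has a unifier that maps
  each $p_\pi$ and $w_\pi$ to a closed basic formula in the programs $b_e$,
  $c_{h,e}$ and $d_\kappa$.
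\end{restatable}

\subsection{From Unifiers to Lax Solutions}

For the converse we evaluate a unifier on a single frame, built from all ways of
composing the clauses.

\begin{definition}[Terms and Tokens]
  \emph{Terms} and their \emph{outputs} are defined inductively.
  Suppose that the premises of $\kappa$ have predicates $P_1, \ldots, P_m$, and
  that each $s_h$ is a term having $P_h$ as an output.
  Then $s = \kappa(s_1, \ldots, s_m)$ is a term, whose outputs are the predicates
  of the conclusions of $\kappa$.

  A \emph{token} of $s$ is a pair $(s, (Q, j))$, where $Q(\bar{\xi})$ is a
  conclusion of $\kappa$ and $j$ is a position of $Q$.
  Its \emph{entry} is $\xi_j$.
  If this is the $i$th variable of premise $h$, then the token has the
  \emph{source} $(s_h, (P_h, i))$.
  A token is \emph{marked} if its entry is a marked variable.
  The \emph{history} of a token is the finite sequence consisting of the token,
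  its source, the source of that, and so on.
  Its \emph{age} is the number of marked tokens in its history.
\end{definition}

\begin{definition}[Rivals]
  Let $s = \kappa(s_1, \ldots, s_m)$, and let the marked variable $x$ of premise
  $h$ occupy the slot $\pi$.
  A term $t$ is an \emph{$h$-rival} of $s$ if $(t, \pi)$ is a token whose history
  contains a token of $s$ with entry $x$.
\end{definition}

In other words, a rival holds a later copy of the token $(s_h, \pi)$, in the same
slot, which it has received by way of $s$.

\begin{definition}[Term Frame]
  The states of the frame $\TermFrame$ are the terms, together with
  \emph{contests} $\contest{s}{t}$ and $\contest{s}{-}$ for all terms $s$ and
  $t$.
  The edges from contests are
  \[
    \contest{s}{t} \xrightarrow{b_0} s, \qquad
    \contest{s}{t} \xrightarrow{b_1} t, \qquad
    \contest{s}{-} \xrightarrow{b_0} s .
  \]
  The edges from a term $s = \kappa(s_1, \ldots, s_m)$ are
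  \[
    s \xrightarrow{d_\kappa} s, \qquad
    s \xrightarrow{c_{h,0}} \contest{s_h}{-}, \qquad
    s \xrightarrow{c_{h,0}} \contest{s_h}{t}, \qquad
    s \xrightarrow{c_{h,1}} \contest{t}{s_h},
  \]
  for each $h$ and each $h$-rival $t$ of $s$.

  A valuation on $\TermFrame$ is \emph{finitary} if there is a map $\tau$ from
  terms to a finite set such that the truth value of each $w_\pi$ at
  $\contest{s}{t}$ depends only on the pair $(\tau(s), \tau(t))$.
\end{definition}

Suppose that $\Theta_\Sigma$ holds throughout $\TermFrame$, and that the token
$(s_h, \pi)$ is live.
It can lose a contest only to a live rival.
But a rival is live only if $s$ has passed the token on, which requires that it
lost no contest.
So it beats all its rivals, from both sides.
A finitary valuation must therefore distinguish $s_h$ from each of them, and this
bounds the ages of live tokens.

\begin{restatable}{lemma}{LaxSolutions}
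\label{lem:lax}
  If $\Theta_\Sigma$ holds at every state of $\TermFrame$ under some finitary
  valuation, then $\Sigma$ has a lax solution.
\end{restatable}

\section{Undecidability}

In this section we pass to a single modality and draw our conclusions.
We first treat logics interpreted over all models, and then temporal logics,
whose models are serial.

Enumerate the programs $b_e$, $c_{h,e}$ and $d_\kappa$ as $a_1, \ldots, a_J$,
with $a_1 = b_0$ and $a_2 = b_1$.
Let $H_1, \ldots, H_J$ be basic formulas, called \emph{tags}, that use only the
program $a$ and contain none of the propositions $p_\pi$, $w_\pi$.
We define a translation $(\cdot)^{\circ}$ that fixes propositions, commutes with
the Boolean connectives, treats $\nec{a_j}$ as $\neg\pos{a_j}\neg$, and has
\[
  (\pos{a_j}\psi)^{\circ} =
    \Diamond\big(\Diamond H_j \wedge \Diamond(\neg H_j \wedge \psi^{\circ})\big).
\]

\begin{definition}[Tagged Model]
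  Let $\mathfrak{n}$ be a model with only $a$-edges, and let $z_1, \ldots, z_J$
  be states of it.
  The model $\mathfrak{n}^{+}$ extends $\mathfrak{n}$ by the states $v$ of
  $\TermFrame$ and further new states $o_j$ and $m_{j,v}$, for $1 \leq j \leq J$.
  All propositions are false at the added states.
  For all $j$ and $v$ there are $a$-edges
  \[
    v \rightarrow o_j, \qquad o_j \rightarrow z_j, \qquad
    m_{j,v} \rightarrow z_j, \qquad m_{j,v} \rightarrow v ,
  \]
  and there is an $a$-edge $v \rightarrow m_{j,v'}$ for each edge
  $v \xrightarrow{a_j} v'$ of $\TermFrame$.
\end{definition}

The successors of $\contest{s}{t}$ in $\mathfrak{n}^{+}$ are $m_{1,s}$, $m_{2,t}$
and the $o_j$.
By Lemma~\ref{lem:expansion}, a valuation defined by $\mu$-formulas is therefore
finitary.
This gives the second part of the next lemma.

\begin{restatable}{lemma}{OneModality}
\label{lem:one}
  The following hold.
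  \begin{enumerate}
    \item If $\Sigma$ has a strict solution, then $\Theta_\Sigma^{\circ}$ has a
    basic unifier that uses only the program $a$ and changes only the
    propositions $p_\pi$ and $w_\pi$.
    \item Let $\sigma$ be a substitution in the $\mu$-calculus.
    Suppose that, in $\mathfrak{n}^{+}$, each $H_j\sigma$ holds at $z_j$, fails
    at $z_i$ for $i \neq j$, and fails at all states of $\TermFrame$.
    If $\Theta_\Sigma^{\circ}\sigma$ holds throughout $\mathfrak{n}^{+}$, then
    $\Sigma$ has a lax solution.
  \end{enumerate}
\end{restatable}

\subsection{From Basic Modal Logic to the $\mu$-Calculus}

Let $\theta_M$ be $\Theta_{\Sigma_M}^{\circ}$ for the closed tags
$H_j = \Diamond^j\top \wedge \Box^{j+1}\bot$.
Taking a finite chain for $\mathfrak{n}$, we obtain our main result.

\begin{restatable}[Inseparability]{theorem}{MainTheorem}
\label{thm:main}
  From a two-counter machine $M$ one can compute a basic formula $\theta_M$,
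  using only the program $a$, such that:
  \begin{enumerate}
    \item if $M$ halts, then $\theta_M$ has a basic unifier using only the
    program $a$; and
    \item otherwise, $\theta_M$ has no unifier in the modal $\mu$-calculus.
  \end{enumerate}
\end{restatable}

Since the two cases are so far apart, it hardly matters which language the
unifier is drawn from.
An \emph{$a$-tree} is a model whose $a$-edges form a tree, directed away from the
root, and which has no other edges.

\begin{definition}[$\mu$-Bounded Logic]
  Let $L$ be a decidable set of formulas interpreted at states of models.
  Suppose that it contains the propositions and is effectively closed under
  substitution, the Boolean connectives and $\Box$, with their usual meanings.
  We call $L$ \emph{$\mu$-bounded} if each of its formulas agrees with some
  $\mu$-formula at all states of all $a$-trees.
\end{definition}

Examples include PDL with or without tests, PDL with the repeat operator, the
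logic of common knowledge over arbitrary frames, game logic over Kripke models,
and the alternation-free and full $\mu$-calculi.
PDL with intersection is also an example, because a tree has at most one path
between any two states.

A \emph{basis} for $L$ is a set of admissible rules that generates all the
others.
That is, the conclusion of any admissible rule can be derived from its premises
and valid formulas by modus ponens, necessitation, and substitution instances of
rules in the set.

\begin{restatable}[Undecidability]{theorem}{Undecidability}
\label{thm:undecidable}
  In every $\mu$-bounded logic, unification is $\Sigma^0_1$-hard and
  admissibility is $\Pi^0_1$-hard.
  If validity is decidable, then these problems are complete for their classes
  and there is no recursively enumerable basis.
  In particular, this holds for PDL, for PDL with intersection, and for the modal
  $\mu$-calculus.
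\end{restatable}

Docherty and Rowe \cite{DR19} show that a PDL formula $\varphi$ is valid exactly
when the sequent ${} \Rightarrow x : \varphi$ is derivable in their infinitary
calculus $\mathbf{G3PDL}^{\infty}$, and exactly when it is derivable in the
cyclic calculus $\mathbf{G3PDL}^{\omega}$.
The following is thus immediate.

\begin{corollary}
  Given $\varphi$ and $\psi$, it is $\Pi^0_1$-complete to decide whether the
  derivable sequents of $\mathbf{G3PDL}^{\omega}$ are closed under the rule
  schema that infers ${} \Rightarrow x : \psi\sigma$ from
  ${} \Rightarrow x : \varphi\sigma$.
  The same holds for $\mathbf{G3PDL}^{\infty}$.
\end{corollary}

\subsection{Branching-time Temporal Logics}

CTL and CTL$^{*}$ are interpreted over \emph{serial} models, which have only
$a$-edges and give every state a successor.
Unifiers and admissibility are defined as before, using state formulas and
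validity over serial models.
Closed formulas are now equivalent to $\top$ or $\bot$, so they cannot serve as
tags.
Instead, we let the conclusion of the rule supply the model $\mathfrak{n}$.

Take fresh propositions $q_1, \ldots, q_J$, and put
\[
  \eta_j = q_j \wedge \bigwedge_{i \neq j} \neg q_i, \qquad
  H_j = \Box\Box\eta_j, \qquad
  \chi_M = \neg\bigwedge_j \Diamond(\eta_j \wedge H_j).
\]
Let $\theta'_M$ be $\Theta_{\Sigma_M}^{\circ}$ for these tags.

\begin{restatable}{theorem}{Temporal}
\label{thm:temporal}
  In each of CTL and CTL$^{*}$, the rule $\theta'_M / \chi_M$ is admissible if
  and only if $M$ does not halt.
  Hence admissibility is $\Pi^0_1$-complete for both logics, and neither has a
  recursively enumerable basis.
\end{restatable}

\section{Conclusion}

We have shown that unification and admissibility are undecidable throughout the
range from basic modal logic to the modal $\mu$-calculus.
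In particular, the theorems of PDL have finite cyclic proofs, but its admissible
rules have no effective description by proofs of any kind.
The upper end of the range is not special to the $\mu$-calculus.
The proof of Theorem~\ref{thm:main}(2) uses only Lemma~\ref{lem:expansion}, and
so applies to any language whose formulas can be unfolded by one step in this
way.

Some questions are not settled by our argument.
The term frame has unbounded branching, so the proof does not cover PDL over
deterministic programs.
We have also kept atomic programs fixed, and it would be interesting to treat
rules that are schematic in programs as well as in formulas.
Finally, the rules met in practice, such as induction rules, are far simpler than
$\theta_M / \bot$.
A natural next step is to find classes of rules for which admissibility is
decidable, and can be certified by cyclic proofs.

\begin{thebibliography}{99}

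\bibitem{BG11}
F.~Baader and S.~Ghilardi.
Unification in modal and description logics.
\emph{Logic Journal of the IGPL}, 19(6):705--730, 2011.

\bibitem{CL07}
A.~Carayol and C.~L\"{o}ding.
MSO on the infinite binary tree: Choice and order.
In \emph{CSL 2007}. Springer, 2007.

\bibitem{Dam94}
M.~Dam.
CTL$^{*}$ and ECTL$^{*}$ as fragments of the modal $\mu$-calculus.
\emph{Theoretical Computer Science}, 126(1), 1994.

\bibitem{Dan84}
R.~Danecki.
Nondeterministic propositional dynamic logic with intersection is decidable.
In \emph{Computation Theory 1984}, LNCS 208. Springer, 1985.

\bibitem{DR19}
S.~Docherty and R.~N.~S. Rowe.
A non-wellfounded, labelled proof system for propositional dynamic logic.
In \emph{TABLEAUX 2019}. Springer, 2019.

\bibitem{DFS98}
C.~Dufourd, A.~Finkel, and Ph.~Schnoebelen.
Reset nets between decidability and undecidability.
In \emph{ICALP 1998}. Springer, 1998.

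\bibitem{EJ99}
E.~A. Emerson and C.~S. Jutla.
The complexity of tree automata and logics of programs.
\emph{SIAM Journal on Computing}, 29(1), 1999.

\bibitem{FL79}
M.~J. Fischer and R.~E. Ladner.
Propositional dynamic logic of regular programs.
\emph{Journal of Computer and System Sciences}, 18(2), 1979.

\bibitem{Ghi00}
S.~Ghilardi.
Best solving modal equations.
\emph{Annals of Pure and Applied Logic}, 102(3), 2000.

\bibitem{GS83}
Y.~Gurevich and S.~Shelah.
Rabin's uniformization problem.
\emph{Journal of Symbolic Logic}, 48(4), 1983.

\bibitem{HKT00}
D.~Harel, D.~Kozen, and J.~Tiuryn.
\emph{Dynamic Logic}. MIT Press, 2000.

\bibitem{IM09}
R.~Iemhoff and G.~Metcalfe.
Proof theory for admissible rules.
\emph{Annals of Pure and Applied Logic}, 159, 2009.

\bibitem{Jer15}
E.~Je\v{r}\'{a}bek.
Blending margins: The modal logic K has nullary unification type.
\emph{Journal of Logic and Computation}, 25(5), 2015.

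\bibitem{Kozen83}
D.~Kozen.
Results on the propositional $\mu$-calculus.
\emph{Theoretical Computer Science}, 27, 1983.

\bibitem{Mayr03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science}, 297, 2003.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Mos74}
Y.~N. Moschovakis.
\emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.

\bibitem{Paw26}
P.~Pawlowski.
Unification for modal logic K is undecidable. A short note.
arXiv:2612.01898, 2026.

\bibitem{Ryb97}
V.~V. Rybakov.
\emph{Admissibility of Logical Inference Rules}. Elsevier, 1997.

\bibitem{Ryb08}
V.~V. Rybakov.
Linear temporal logic with until and next, logical consecutions.
\emph{Annals of Pure and Applied Logic}, 155(1), 2008.

\bibitem{Wal00}
I.~Walukiewicz.
Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus.
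\emph{Information and Computation}, 157, 2000.

\bibitem{WZ08}
F.~Wolter and M.~Zakharyaschev.
Undecidability of the unification and admissibility problems for modal and
description logics.
\emph{ACM Transactions on Computational Logic}, 9(4), 2008.

\end{thebibliography}

\clearpage
\appendix

\section*{Appendix: Proofs}

\subsection*{The $\mu$-Calculus}

\Expansion*
\begin{proof}
  Every $\mu$-formula is equivalent to a \emph{guarded} one, in which each
  occurrence of a fixed point variable is separated from its binder by a modality
  \cite{Kozen83,Wal00}.
  Suppose that a guarded formula has a fixed point subformula outside the scope
  of all modalities.
  Replace an outermost such subformula by its unfolding.
  The result is equivalent and guarded.
  The new copies of the subformula lie under modalities, so fewer binders lie
  outside all modalities.
  Repeating this, and writing boxes as negated diamonds, gives the required form.
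  \qed
\end{proof}

\subsection*{Clause Systems}

\ResetMachines*
\begin{proof}
  Each label $\ell$ of $M$ carries one instruction.
  This either halts; or increments counter $i \in \{1, 2\}$ and goes to $\ell'$;
  or tests counter $i$, going to $\ell'$ if it is zero, and otherwise
  decrementing it and going to $\ell''$.
  Let $\ell_0$ be the first label.

  The control states of $R_M$ include the labels of $M$ and a new initial state
  $q_0$.
  Counter $4$ holds a budget, and counter $3$ collects spent units.
  Write $\mv_{i,j}$ for the sequence $\dec_i; \inc_j$.
  The machine has the following \emph{moves}, each of which is split into at most
  four transitions using fresh control states.
  \[
    \begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
      \text{(a)} & \ell \rightarrow \ell' & \mv_{4,i}
        & \text{if $\ell$ increments $i$} \\
      \text{(b)} & \ell \rightarrow \ell' & \mv_{4,3}; \res_i
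        & \text{if $\ell$ tests $i$} \\
      \text{(c)} & \ell \rightarrow \ell'' & \mv_{4,3}; \mv_{i,3}
        & \text{if $\ell$ tests $i$} \\
      \text{(d)} & \ell \rightarrow q_0 & \res_4
        & \text{for every label $\ell$} \\
      \text{(e)} & q_0 \rightarrow q_0 & \mv_{i,4}
        & \text{for $i = 1, 2, 3$} \\
      \text{(f)} & q_0 \rightarrow \ell_0 & \res_1; \res_2; \res_3; \inc_4
    \end{array}
  \]
  A \emph{round} lasts from the end of one move (f) to the end of the next, or to
  the end of the run.
  It starts at $\ell_0$ with counters $(0, 0, 0, \beta)$, and we call $\beta$ its
  budget.
  Initially only (f) is enabled, so the first round has budget $1$.

  A round begins with $k \leq \beta$ moves of kinds (a)--(c).
  After them, the sum of counters $1$--$3$ is $k$ minus the total amount erased
  by the resets in (b).
  If nothing was erased, these moves are exactly the first $k$ steps of $M$.
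  The budget of the next round is at most this sum plus one, and this value can
  be attained.

  If $M$ does not halt, a round with budget $\beta$ can simulate $\beta$ steps of
  $M$ without erasing anything, and pass on the budget $\beta + 1$.
  This proves (2).

  Suppose that $M$ halts after $S$ steps.
  The sum above is at most $S$ if nothing was erased, and at most $\beta - 1$
  otherwise.
  By induction, every budget is at most $S + 1$.
  So a round has at most $S + 1$ moves of kinds (a)--(c), at most $S + 1$ of kind
  (e), and two others.
  Rounds thus have bounded length.
  Every completed round resets all four counters, which proves (1).
  \qed
\end{proof}

\ClauseTheorem*
\begin{proof}
  Suppose that $M$ halts, and let $G$ bound the gaps of $R_M$.
  Put $K = 2G + 2$ and $N = (K + 2)G + 1$, and define
  \[
    X_B = \{ (y, u) \mid y + u \leq N \}, \qquad
    X_A = \{ (y, u) \mid y + u \leq N + K \}.
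  \]
  Let $\bar{x} \in X_{C_q}$ when some run ends in $q$, with counter values
  $\bar{n}$ and gaps $\bar{g}$, such that
  \begin{equation}
    x_j \leq K n_j + 2 g_j \qquad \text{for $j = 1, \ldots, 4$}.
    \label{eq:bound}
  \end{equation}
  Since $n_j \leq g_j \leq G$, this implies $x_j < N$.
  So all these sets are finite and downward closed.
  The strict readings of (Start), (Load) and (Grow) hold, using the empty run,
  $x_i < N$ and $K \geq 2$ respectively.

  For the other clauses, take a run witnessing $\bar{x} \in X_{C_q}$ and extend
  it by the transition in question.
  For $j \neq i$ the value $n_j$ is unchanged and the gap grows by one, so
  $x_j + 1$ satisfies \eqref{eq:bound} for the extended run.
  It remains to consider position $i$, and to check that the transition is
  enabled when we need it.
  \begin{description}
    \item[\normalfont (Reset):]
    The new entry is $0$, which satisfies \eqref{eq:bound}.
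    \item[\normalfont (Inc):]
    We have $y + u \leq N + K$.
    If $(x_i + 1, u + 1) \notin X_B$ then $u \geq N - 1 - x_i$.
    Hence $y + 1 \leq x_i + K + 2 \leq K(n_i + 1) + 2(g_i + 1)$, as required.
    \item[\normalfont (Dec):]
    We have $y + u \leq N$.
    If $(x_i + 1, u + 1) \notin X_A$ then $u \geq N + K - 1 - x_i$, and so
    $y + 1 \leq x_i + 2 - K$.
    In particular $x_i \geq K - 1 > 2g_i$.
    By \eqref{eq:bound} we have $n_i \geq 1$, so the transition is enabled.
    Moreover $y + 1 \leq K(n_i - 1) + 2(g_i + 1)$, as required.
  \end{description}
  Thus $X$ is a strict solution.

  Now let $X$ be any lax solution.
  For each $x$ with $(x, 0) \in X_B$, define
  \[
    u(x) = \max \{ u \mid (x, u) \in X_B \}, \qquad
    f(x) = \max \{ y \mid (y, u(x)) \in X_A \}.
  \]
  By (Grow) we have $(x + 1, u(x)) \in X_A$, so $f(x)$ exists and $f(x) > x$.
  We claim that, if a run ends in $q$ with values $\bar{n}$, then each
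  $x_j = f^{n_j}(0)$ is defined and $\bar{x} \in X_{C_q}$.
  We use induction on the run.
  The empty run and resets are handled by (Start) and (Reset).
  \begin{description}
    \item[\normalfont $\inc_i$:]
    By (Load) and downward closure $(x_i, 0) \in X_B$, so $f(x_i)$ is defined.
    Apply (Inc) with $y = f(x_i)$ and $u = u(x_i)$.
    The first conclusion would give $(x_i + 1, u + 1) \in X_B$, and so
    $(x_i, u + 1) \in X_B$, contrary to the maximality of $u(x_i)$.
    Hence $\bar{x}[i := f(x_i)] \in X_{C_{q'}}$.
    \item[\normalfont $\dec_i$:]
    Here $n_i \geq 1$, so $x_i = f(y)$ for $y = f^{n_i - 1}(0)$.
    Apply (Dec) with this $y$ and $u = u(y)$.
    The first conclusion would give $(f(y) + 1, u(y)) \in X_A$, contrary to the
    maximality of $f(y)$.
    Hence $\bar{x}[i := y + 1] \in X_{C_{q'}}$, and so
    $\bar{x}[i := y] \in X_{C_{q'}}$.
  \end{description}
  Since $f^n(0) \geq n$ and the sets $X_{C_q}$ are finite, the counter values of
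  $R_M$ are bounded.
  By Lemma~\ref{lem:reset}, $M$ halts.
  \qed
\end{proof}

\subsection*{The Modal Encoding}

\Unifiers*
\begin{proof}
  Let $X$ be a strict solution.
  Choose $n \geq 1$ greater than every number occurring in it, and put
  $V = \{ 0, \ldots, n - 1, \infty \}$.
  We use the conventions $\min\emptyset = \infty$, $\max\emptyset = 0$ and
  $\infty + 1 = \infty$.
  A \emph{timing} $T$ on a model gives a value $T_\pi(v) \in V$ for each slot
  $\pi$ and state $v$.

  \smallskip\noindent\emph{An operator on timings.}
  Given $T$, let $T^e_\pi(v)$ be the minimum of $T_\pi$ over the $b_e$-successors
  of $v$.
  Put
  \[
    W^0_\pi(v) =
      \begin{cases}
        T^0_\pi(v) & \text{if $T^0_\pi(v) \leq T^1_\pi(v)$} \\
        \infty & \text{otherwise}
      \end{cases}
    \qquad
    W^1_\pi(v) =
      \begin{cases}
        T^1_\pi(v) & \text{if $T^1_\pi(v) < T^0_\pi(v)$} \\
        \infty & \text{otherwise.}
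      \end{cases}
  \]
  Suppose that $v$ satisfies $\lambda_\kappa$, which it does for at most one
  $\kappa$.
  Let $P(x_1, \ldots, x_r)$ be premise $h$ of $\kappa$, with $x_i$ marked.
  Let $Z_h$ be the set of pairs $(e, v')$ such that $v'$ is a
  $c_{h,e}$-successor of $v$, and define
  \[
    \nu_v(x_i) = \max_{(e, v') \in Z_h} W^e_{(P,i)}(v'), \qquad
    \nu_v(x_j) = \min_{(e, v') \in Z_h} T^e_{(P,j)}(v') \quad (j \neq i).
  \]
  For a conclusion $Q(\bar{\xi})$ of $\kappa$, let $k_j = 0$ if $\xi_j$ is $0$,
  and $k_j = \nu_v(\xi_j) + 1$ otherwise.
  Write $\bar{k} \sqcap d$ for the tuple with components $\min(k_j, d)$, and put
  \[
    (\Phi T)_{(Q,j)}(v) =
      \begin{cases}
        k_j & \text{if $k_j < \infty$ and $\bar{k} \sqcap k_j \in X_Q$} \\
        \infty & \text{otherwise.}
      \end{cases}
  \]
  All other values of $\Phi T$ are $\infty$.
  Each finite value of $\Phi T$ occurs in $X$, so $\Phi T$ is a timing.

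  \smallskip\noindent\emph{The operator has a definable fixed point.}
  Write $T \approx_d T'$ if $\min(T, d) = \min(T', d)$ at all slots and states.
  We claim that this implies $\Phi T \approx_{d+1} \Phi T'$.

  Clearly $\min(T, d)$ determines each $\min(T^e_\pi, d)$.
  It also determines each $\min(W^e_\pi, d)$.
  Indeed, if $T^e_\pi(v) \geq d$ then $W^e_\pi(v) \geq d$.
  If $T^e_\pi(v) < d$, then its comparison with $T^{1-e}_\pi(v)$ is unaffected by
  truncating the latter at $d$.
  Truncation commutes with minima and maxima, so each $\min(\nu_v(x), d)$ is
  determined, and hence so is $\bar{k} \sqcap (d + 1)$.
  If $k_j \leq d$, this determines $\bar{k} \sqcap k_j$ and thus
  $(\Phi T)_{(Q,j)}(v)$.
  If $k_j > d$, then $(\Phi T)_{(Q,j)}(v) \geq d + 1$ in either case of the
  definition.
  This proves the claim.

  Let $T^{(0)}$ be constantly $\infty$, and let $T^{(d+1)} = \Phi T^{(d)}$.
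  Any two timings are related by $\approx_0$, so by induction
  $T^{(d)} \approx_d T^{(d+1)}$.
  Truncation at $n$ is injective on $V$.
  Hence $T^{(n)}$ is a fixed point of $\Phi$, which from now on we call $T$.

  For all $d$, $\pi$ and $k \in V$, the condition $T^{(d)}_\pi(v) = k$ is defined
  by a closed basic formula that does not depend on the model.
  This follows by induction on $d$.
  The definition of $\Phi$ uses only the formulas $\lambda_\kappa$, operations on
  finite sets of values at a single state, and minima and maxima over successors.
  The last two depend only on which values of $V$ occur at some successor, and
  this is expressed by diamonds.
  We may therefore let $\sigma(p_\pi)$ define $T_\pi < \infty$, and let
  $\sigma(w_\pi)$ define $T^0_\pi \leq T^1_\pi$.

  \smallskip\noindent\emph{The substitution $\sigma$ is a unifier.}
  Take any model, and interpret $p_\pi$ and $w_\pi$ as $\sigma$ prescribes.
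  Then $\pos{b_e}p_\pi$ holds exactly where $T^e_\pi < \infty$, which gives
  \eqref{ax:win}.
  Also, $\win^e_\pi \wedge \pos{b_e}p_\pi$ holds exactly where
  $W^e_\pi < \infty$.
  So at a state $v$ satisfying $\lambda_\kappa$, the formula $\ok_\kappa(x)$
  holds if and only if $\nu_v(x) < \infty$, whether or not $x$ is marked.
  Since $T = \Phi T$, if $p_{(Q,j)}$ holds at $v$ then $k_j < \infty$.
  This gives \eqref{ax:back}.

  For \eqref{ax:forth}, first notice that
  \begin{equation}
    \text{if $\live(P)$ holds at $v''$, then }
    \big(T_{(P,j)}(v'')\big)_j \in X_P .
    \label{eq:inside}
  \end{equation}
  Indeed, as $T = \Phi T$, this tuple is the tuple $\bar{k}$ computed for $P$ at
  $v''$.
  Taking $j$ with $k_j$ largest, we have $\bar{k} = \bar{k} \sqcap k_j \in X_P$.

  Now let $v$ satisfy $\lambda_\kappa$ and every $\full_{\kappa,h}$.
  Consider premise $h$, say $P(\bar{x})$ with $x_i$ marked.
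  The set $Z_h$ is non-empty and $\nu_v(x_i)$ is finite.
  Choose $(e, v') \in Z_h$ attaining the maximum, so that
  $\nu_v(x_i) = T^e_{(P,i)}(v')$.
  By $\full_{\kappa,h}$, some $b_e$-successor $v''$ of $v'$ satisfies $\live(P)$.
  Then for every $j$, including $j = i$,
  \[
    \nu_v(x_j) \leq T^e_{(P,j)}(v') \leq T_{(P,j)}(v'').
  \]
  By \eqref{eq:inside} and downward closure, $\nu_v(\bar{x}) \in X_P$.
  This holds for every premise and $X$ is a strict solution, so some conclusion
  $Q(\bar{\xi})$ has $\bar{k} \in X_Q$.
  By downward closure each $\bar{k} \sqcap k_j$ lies in $X_Q$.
  Hence $\live(Q)$ holds at $v$.
  \qed
\end{proof}

\LaxSolutions*
\begin{proof}
  Fix such a valuation, and let $\tau$, with values in the finite set $E$,
  witness that it is finitary.
  Call a token $(s, \pi)$ \emph{live} if $p_\pi$ holds at $s$.
  A term $s = \kappa(s_1, \ldots, s_m)$ satisfies $\lambda_\kappa$ and has a
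  $c_{h,0}$-successor for each premise $h$.
  Each of its $c_{h,e}$-successors has $s_h$ as its only $b_e$-successor.
  We prove three claims.

  \smallskip\noindent
  \emph{(A) Every token in the history of a live token is live.}
  Let the entry of a live token of $s$ be the $j$th variable $x$ of premise $h$.
  By \eqref{ax:back}, $\ok_\kappa(x)$ holds at $s$.
  Whether or not $x$ is marked, the observations above show that $p_{(P_h,j)}$
  then holds at $s_h$.
  So the source of the token is live, and the claim follows by induction.

  \smallskip\noindent
  \emph{(B) Let $s = \kappa(s_1, \ldots, s_m)$, and let the marked variable $x$
  of premise $h$ occupy the slot $\pi$.
  If $(s_h, \pi)$ is live, then $\ok_\kappa(x)$ holds at $s$.}
  Suppose not.
  Then $\win^e_\pi \wedge \pos{b_e}p_\pi$ fails at some $c_{h,e}$-successor $v$
  of $s$.
  The second conjunct holds at $v$, so the first fails.
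  By \eqref{ax:win}, $v$ has a $b_{1-e}$-successor $t$ that satisfies $p_\pi$.
  By the definition of $\TermFrame$, $t$ is an $h$-rival of $s$.
  So $(t, \pi)$ is a live token whose history contains a token of $s$ with entry
  $x$.
  That token is live by (A).
  Now \eqref{ax:back} shows that $\ok_\kappa(x)$ holds at $s$, a contradiction.

  \smallskip\noindent
  \emph{(C) The age of a live token is at most $|E|$ times the number of slots.}
  Otherwise its history contains two marked tokens whose sources have the same
  slot $\pi$, and belong to terms with the same value of $\tau$.
  Let $(t, \pi)$ be the source of the one that comes first in the history.
  The other is a token of some term $s = \kappa(s_1, \ldots, s_m)$.
  Its entry is the marked variable $x$ of some premise $h$, and its source is
  $(s_h, \pi)$, where $\tau(s_h) = \tau(t)$.
  This token of $s$ lies in the history of $(t, \pi)$, so $t$ is an $h$-rival of
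  $s$.
  It is live by (A), so $\ok_\kappa(x)$ holds at $s$ by \eqref{ax:back}.
  Hence $w_\pi$ is true at $\contest{s_h}{t}$ and false at $\contest{t}{s_h}$.
  This contradicts $\tau(s_h) = \tau(t)$.

  \smallskip
  If $P$ is an output of $s$, let $\mathrm{age}_P(s)$ be the tuple of ages of the
  tokens $(s, (P, j))$.
  Let $X_P$ be the downward closure of
  \[
    \{ \mathrm{age}_P(s) \mid
      \text{$P$ is an output of $s$ and $\live(P)$ holds at $s$} \}.
  \]
  By (C), this set is finite.
  Take a clause $\kappa$ and an assignment $\nu$ with
  $\nu(\bar{x}_h) \in X_{P_h}$ for all $h$.
  Choose terms $s_h$ with output $P_h$ that satisfy $\live(P_h)$ and have
  $\nu(\bar{x}_h) \leq \mathrm{age}_{P_h}(s_h)$.
  Put $s = \kappa(s_1, \ldots, s_m)$.
  By (B) and the initial observations, $s$ satisfies every $\full_{\kappa,h}$.
  By \eqref{ax:forth}, it satisfies $\live(Q)$ for some conclusion
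  $Q(\bar{\xi})$, so $\mathrm{age}_Q(s) \in X_Q$.
  A token with a source has the age of that source, plus one if it is marked.
  Hence the tuple of lax values of $\bar{\xi}$ is at most $\mathrm{age}_Q(s)$,
  and lies in $X_Q$.
  Thus $X$ is a lax solution.
  \qed
\end{proof}

\subsection*{Undecidability}

\OneModality*
\begin{proof}
  (1) In any model, interpret $a_j$ as the set of pairs $(v, v'')$ joined by an
  $a$-path $v \rightarrow v' \rightarrow v''$ such that $\Diamond H_j$ holds at
  $v'$ and $H_j$ fails at $v''$.
  A basic formula $\psi$ holds at a state under this interpretation exactly when
  $\psi^{\circ}$ holds there in the original model.
  So the translation preserves validity.
  Let $\sigma$ be given by Lemma~\ref{lem:unifier}.
  Let $\sigma'$ map each $p_\pi$ and $w_\pi$ to the translation of its value
  under $\sigma$, and fix all other propositions.
  Since $\sigma'$ fixes the tags, we have
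  $\Theta_\Sigma^{\circ}\sigma' = (\Theta_\Sigma\sigma)^{\circ}$, which is valid.

  (2) Define a valuation on $\TermFrame$ by making a proposition $p$ true at $v$
  when $\sigma(p)$ holds at $v$ in $\mathfrak{n}^{+}$.
  We claim that a basic formula $\psi$ in the programs $a_1, \ldots, a_J$ holds
  at $v$ in $\TermFrame$ exactly when $\psi^{\circ}\sigma$ holds at $v$ in
  $\mathfrak{n}^{+}$.
  The only non-trivial step of the induction is for $\pos{a_j}$.
  By hypothesis, the successors of $v$ that satisfy $\Diamond H_j\sigma$ are
  $o_j$ and the states $m_{j,v'}$ with $v \xrightarrow{a_j} v'$.
  The state $o_j$ has no successor at which $H_j\sigma$ fails, and the only such
  successor of $m_{j,v'}$ is $v'$.
  The claim follows, and so $\Theta_\Sigma$ holds throughout $\TermFrame$.

  It remains to show that the valuation is finitary.
  The model $\mathfrak{n}^{+}$ has only $a$-edges.
  So by Lemma~\ref{lem:expansion} there is a finite set $\Psi$ of $\mu$-formulas
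  such that, in $\mathfrak{n}^{+}$, each $\sigma(w_\pi)$ is equivalent to a
  Boolean combination of propositions and formulas $\Diamond\psi$ with
  $\psi \in \Psi$.
  Let $\tau(s)$ record which members of $\Psi$ hold at $m_{1,s}$, and which hold
  at $m_{2,s}$.
  All propositions are false at $\contest{s}{t}$ in $\mathfrak{n}^{+}$, and its
  successors are $m_{1,s}$, $m_{2,t}$ and $o_1, \ldots, o_J$.
  Hence the truth of $\sigma(w_\pi)$ there depends only on $(\tau(s), \tau(t))$.
  Lemma~\ref{lem:lax} now gives a lax solution.
  \qed
\end{proof}

\MainTheorem*
\begin{proof}
  All the constructions are effective.
  Part (1) follows from Theorem~\ref{thm:clauses} and Lemma~\ref{lem:one}(1).

  For (2), suppose that $\sigma$ is a unifier of $\theta_M$ in the
  $\mu$-calculus.
  Let $\mathfrak{n}$ be the chain
  $z_J \rightarrow \cdots \rightarrow z_1 \rightarrow z_0$, with all propositions
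  false.
  The tags are closed, so $H_j\sigma = H_j$.
  This formula says that the longest path from the current state has length
  exactly $j$.
  It therefore holds at $z_i$ exactly when $i = j$.
  It fails at every state of $\TermFrame$, since these have paths of length
  $J + 2$ through $o_J$.
  By Lemma~\ref{lem:one}(2), $\Sigma_M$ has a lax solution.
  By Theorem~\ref{thm:clauses}, $M$ halts.
  \qed
\end{proof}

\Undecidability*
\begin{proof}
  Let $L$ be $\mu$-bounded.
  If $M$ halts, the unifier of Theorem~\ref{thm:main}(1) is a substitution in
  $L$.
  Conversely, let $\sigma$ be a unifier of $\theta_M$ in $L$.
  Replace each $\sigma(p)$ by a $\mu$-formula $\sigma'(p)$ that agrees with it on
  $a$-trees.
  We may assume that $\sigma'(p)$ uses only the program $a$, since the others are
  empty there.
  Then $\theta_M\sigma'$ holds throughout every $a$-tree.
  By unravelling and invariance under bisimulation it is valid, and so $M$ halts.
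  Thus $\theta_M$ has a unifier in $L$ exactly when $M$ halts, and
  $\theta_M / \bot$ is admissible exactly when $M$ does not halt.

  If validity is decidable, we can search for a unifier, or for a substitution
  that refutes a rule.
  This gives the matching upper bounds.
  A recursively enumerable basis would let us enumerate all admissible rules,
  which is impossible for a $\Pi^0_1$-hard set.

  Validity is decidable for PDL \cite{FL79}, for PDL with intersection
  \cite{Dan84} and for the $\mu$-calculus \cite{EJ99}, and PDL translates into
  the $\mu$-calculus \cite{Kozen83}.
  It remains to see that intersection adds nothing to PDL on $a$-trees.
  Consider a program whose tests are, by induction, equivalent there to PDL
  formulas.
  Read a path as the word recording which of these tests hold at each of its
  states.
  By induction on the program, it relates $v$ to $v'$ exactly when there is a
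  path from $v$ to $v'$ whose word lies in a certain regular language.
  For intersection, this holds because the path is unique and regular languages
  are closed under intersection.
  By Kleene's theorem, any such relation is defined by a PDL program.
  \qed
\end{proof}

\Temporal*
\begin{proof}
  Both logics contain the basic formulas in $\Box$, which is the operator
  $\mathsf{AX}$.
  Over serial models, each of their state formulas is equivalent to a
  $\mu$-formula \cite{Dam94}.

  Suppose that $M$ halts.
  Theorem~\ref{thm:clauses} and Lemma~\ref{lem:one}(1) give a basic unifier of
  $\theta'_M$ that fixes the $q_j$, and so fixes $\chi_M$.
  Take a root with $J$ successors, each of which has only itself as a successor,
  and let the $j$th satisfy $\eta_j$.
  This model is serial and $\chi_M$ fails at its root.
  So the rule is not admissible.

  Conversely, suppose that the rule is not admissible.
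  Then there is a substitution $\sigma$, which we may take in the $\mu$-calculus,
  such that $\theta'_M\sigma$ is valid over serial models and $\chi_M\sigma$
  fails somewhere in a serial model $\mathfrak{n}$.
  So $\mathfrak{n}$ has states $z_j$ satisfying $(\eta_j \wedge H_j)\sigma$.
  The model $\mathfrak{n}^{+}$ is serial.
  No new edge leaves $\mathfrak{n}$, so truth at its states is unchanged.
  The formulas $\eta_j\sigma$ are mutually exclusive.
  By seriality, therefore, $H_j\sigma$ fails at $z_i$ for $i \neq j$.
  Every state of $\TermFrame$ reaches both $z_1$ and $z_2$ in two steps, so it
  satisfies no $H_j\sigma$.
  By Lemma~\ref{lem:one}(2) and Theorem~\ref{thm:clauses}, $M$ halts.

  Validity is decidable for both logics \cite{EJ99}, and the remaining claims
  follow as in the proof of Theorem~\ref{thm:undecidable}.
  \qed
\end{proof}

\end{document}
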